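\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
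\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Linear dependence in arbitrary characteristic]{Linear dependence and reduction maps in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field of any characteristic. We give a condition under which membership in every subgroup of the Mordell--Weil group is detected by reductions. The condition is also necessary once the Mordell--Weil group is large enough. In characteristic $p$ it involves the action of the endomorphisms on the points of $p$-power order. For subgroups generated by points independent over the endomorphism ring, the only exception is $p$-rank zero. In two cases over global fields we also bound the least prime which detects non-membership.
\end{abstract}

\maketitle

\section{Introduction}

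Let $E$ be an elliptic curve over a global field $F$, and let $\Lambda$ be a subgroup of $E(F)$. Each prime $v$ of good reduction gives a map
$$r_v\colon E(F)\longrightarrow E_v(\kappa_v)$$
to a finite group, and so a test which every point $P$ of $\Lambda$ passes: $r_v(P)\in r_v(\Lambda)$. Gajda asked whether, on an abelian variety over a number field, a point which passes almost all of these tests must lie in $\Lambda$. Banaszak, Gajda and Kraso\'n \cite[Theorem 4.2]{BGK} proved this for $P$ nontorsion and $\Lambda$ torsion free, when the variety is principally polarized, has endomorphism ring $\Z$, and its dimension is odd, $2$ or $6$.

In characteristic $p$ the statement can fail already for elliptic curves. If $E$ is supersingular, then $P$ is a multiple of $pP$ modulo every $v$. If $E$ comes from a finite field and $\pi$ is its Frobenius endomorphism, then $P$ lies in $\Z[\pi]\pi P$ modulo every $v$. Our purpose is to extend the theorem to all characteristics and to find exactly where it stops being true.

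Throughout, $F$ is an infinite finitely generated field of characteristic $p\ge0$, $A\neq0$ is an abelian variety over $F$, and $\cO=\End_F(A)$. The group $A(F)$ is finitely generated. The \emph{primes} $v$ of $F$ are the closed points of a model $X$ of $F$, fixed in Section 2, and \emph{almost all} means all outside a set of Dirichlet density zero. For a subgroup $\Lambda\subset A(F)$ put
$$\Lambda^{\loc}=\{P\in A(F):\ r_v(P)\in r_v(\Lambda)\text{ for almost all }v\}.$$
For every prime number $l$, including $l=p$, let $V_l(A)=\Q\otimes\varprojlim A(\bar F)[l^n]$. The dimension of $V_p(A)$ is the $p$-rank of $A$. Consider the condition
\begin{itemize}
\item[$(C_l)$] $V_l(A)$ contains a free $\cO\otimes\Q_l$-module of rank one.
\end{itemize}
Let $A$ be $F$-isogenous to $\prod A_i^{e_i}$, with the $A_i$ simple and pairwise nonisogenous over $F$, and put $D_i=\End_F(A_i)\otimes\Q$. For each $l\ne p$, condition $(C_l)$ is equivalent (Lemma \ref{num}) to
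\begin{itemize}
\item[$(C)$] $e_i\dim_\Q D_i\le 2\dim A_i$ for all $i$.
\end{itemize}

\begin{thmA}[Theorems \ref{suff} and \ref{nec}]
\leavevmode
\begin{enumerate}
\item If $(C_l)$ holds for every prime number $l$, then $\Lambda^{\loc}=\Lambda$ for every subgroup $\Lambda\subset A(F)$.
\item If $p>0$ and $(C)$ holds, then $\Lambda^{\loc}/\Lambda$ is always a finite $p$-group.
\end{enumerate}
Suppose that $A(F)$ contains a free $\cO$-module of rank one, as it does after a suitable finite extension of $F$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $p>0$ and $(C_p)$ fails, then for every $k$ there is a $\Lambda$ such that $\Lambda^{\loc}/\Lambda$ has an element of order $p^k$.
\item If $(C)$ fails, then there is a $\Lambda$ such that $\Lambda^{\loc}/\Lambda$ is infinite.
\end{enumerate}
\end{thmA}

For example, an elliptic curve in characteristic $p$ satisfies the local to global principle over all finite extensions of $F$ if and only if its $j$-invariant is transcendental over $\F_p$ (Corollary \ref{examples}).

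The earlier work on abelian varieties known to us is in characteristic zero. Over number fields, Weston \cite{We} proved that $\Lambda^{\loc}\subset\Lambda+A(F)_{\mathrm{tor}}$ when $\cO$ is commutative. Banaszak and Kraso\'n \cite{BK} introduced condition $(C)$, for the geometrically simple factors, and obtained the same inclusion from it. Jossen \cite{Jo} proved that $\Lambda^{\loc}=\Lambda$ when $A$ is geometrically simple. Counterexamples on powers of elliptic curves appear in \cite{BK} and \cite{JP}. Rzonsowski \cite{Rz} studied the problem over finitely generated extensions of $\Q$. We allow $p=0$ in Theorems A, B and C because the proofs cover it, but our concern in them is the case $p>0$.

When the generators of $\Lambda$ are independent, as in \cite{BGK}, we find $\Lambda^{\loc}$ for every abelian variety.

\begin{thmB}[Theorem \ref{indep}]
Let $\Lambda$ be the group generated by points $P_1,\dots,P_r\in A(F)$ which are linearly independent over $\cO$. If $p=0$, or if $A$ has positive $p$-rank, then $\Lambda^{\loc}=\Lambda$. If $A$ has $p$-rank zero, then $\Lambda^{\loc}$ consists of the points $P$ with $p^aP\in\Lambda$ for some $a\geq0$.
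\end{thmB}

Over number fields Theorem B is due to Banaszak \cite{Ba} and Perucca \cite{Pe}. For the class of varieties considered by Weston, inseparable division accounts for every failure of the principle. Let $F^{\perf}$ be the perfect closure of $F$.

\begin{thmC}[Theorem \ref{comm}]
Let $\cO$ be commutative. For every subgroup $\Lambda\subset A(F)$,
$$\Lambda^{\loc}=A(F)\cap\bigcap_{n\ge1}\bigl(\Lambda+nA(F^{\perf})\bigr).$$
\end{thmC}

These results rest on Theorem \ref{crit}, which describes $\Lambda^{\loc}$ for all $A$ and $\Lambda$ by linear algebra over the rings $\cO\otimes\Q_l$. Its proof uses the Tate module of a $1$-motive, as does \cite{Jo}, and Kummer theory in the manner of Ribet \cite{Ri}. The difficulty lies at $l=p$. Reductions see only the \'etale quotient of the $p$-divisible group, while the isogeny theorem of de Jong \cite{dJ} concerns the whole group. We pass from one to the other by a theorem of D'Addezio \cite{DA}, which grew out of work of Tsuzuki \cite{Ts}. The idea of applying that theorem to the extension defined by a point is due to Ambrosi \cite{Am}, who used it to study $A(F^{\perf})$.

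Finally, over a global field we replace ``almost all primes'' by a finite range. Write $Nv=\#\kappa_v$, and fix a N\'eron--Tate height on $A$ attached to an ample symmetric line bundle.

\begin{thmD}[Theorem \ref{eff}]
Suppose either that $A$ is an elliptic curve with nonconstant $j$-invariant over a global function field $F$, or that $F$ is a number field and $\cO=\Z$. In the second case assume the generalized Riemann hypothesis (GRH). There is a constant $c$ with the following property. If $\Lambda$ is generated by points of height at most $h$, where $h\ge3$, and $P\notin\Lambda$ has height at most $h$, then $r_v(P)\notin r_v(\Lambda)$ for some $v$ with $Nv\le h^c$. If no nonzero multiple of $P$ lies in $\Lambda$, one can take $Nv\le(\log h)^c$.
\end{thmD}

If $A(F)$ is infinite, both bounds are best possible apart from the value of $c$. Over number fields without GRH we obtain them only for $\log Nv$. The problem of finding a finite set of test primes was posed in \cite{BK}, where such a set is constructed up to torsion. Sadek \cite{Sa} gave a bound under GRH for certain elliptic curves over $\Q$.

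\section{Kummer theory at every prime}

\subsection*{Notation}
The prime number $l$ is arbitrary, and we usually omit it from the notation.

\medskip
\begin{tabular}{ll}
$G_F$ & $=\Aut(\bar F/F)$, with fixed field $F^{\perf}$\\
$T$, $V$ & $T=\varprojlim A(\bar F)[l^n]$ and $V=T\otimes\Q=V_l(A)$\\
$H$ & the kernel of the action of $G_F$ on $V$\\
$R$ & $=\cO\otimes\Q_l$, a semisimple algebra\\
$\varepsilon$ & the central idempotent such that $(1-\varepsilon)R$ is the annihilator of $V$\\
$M$ & $=A(F)\otimes\Q_l$\\
$B_l$ & the $l$-primary part of a torsion abelian group $B$.
\end{tabular}
\medskip

\noindent If $l\neq p$, then $\varepsilon=1$.

Fix an affine, regular, integral scheme $X$ of finite type over $\Z$ with function field $F$, over which $A$ extends to an abelian scheme $\cA$. Shrinking $X$, we assume that the elements of $A(F)$ and of $\cO$ extend over $X$ and, if $p>0$, that the fibres of $\cA$ all have the same Newton polygon. Put $X_l=X$ if $p>0$, and $X_l=X[1/l]$ if $p=0$.

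Let $\bar X$ be the normalization of $X$ in $\bar F$. Multiplication by $n$ on $\cA$ is finite, so every point of $A(\bar F)$ with a nonzero multiple in $A(F)$ extends over $\bar X$. Such points can therefore be reduced at any point $\bar v$ of $\bar X$. If $\bar v$ lies over $v\in X$, its decomposition group maps onto $G_{\kappa_v}$, and reduction is equivariant. Since $\cA[l^n]$ is finite and flat, the reduction map $A(\bar F)[l^n]\to A_v(\bar\kappa_v)[l^n]$ is onto. For $v\in X_l$ the two groups have the same order, so the map is bijective. For closed $v$, a \emph{Frobenius at $v$} is any element of such a decomposition group which induces the Frobenius of $\bar\kappa_v/\kappa_v$.

Let $N_0$ be the group of sequences $x=(x_n)_{n\ge0}$ in $A(\bar F)$ with $x_0\in A(F)$ and $lx_{n+1}=x_n$. It has no $l$-torsion, and it is an extension of $A(F)$ by $T$. Its $l$-adic completion $N$ is therefore a free $\Z_l$-module of finite rank. With $W=N\otimes\Q$ we have exact sequences
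$$0\to T\to N\to A(F)\otimes\Z_l\to0,\qquad 0\to V\to W\to M\to0,$$
on which $\cO$ and $G_F$ act, the two actions commuting. Let $\delta\colon M\to H^1(G_F,V)$ be the connecting map. We write $\tP\in N$ for a lift of $P\in A(F)$, and $\tL\subset N$ for the inverse image of $\Lambda\otimes\Z_l$. Thus $T\subset\tL$.

\begin{lemma}\label{fixed}
Let $y\in N^{G_F}$ and $x\in N_0$ satisfy $x-y\in l^nN$. Then $x_n\in A(F^{\perf})$. If $l\ne p$, then $\delta$ is injective.
\end{lemma}

\begin{proof}
For $\sigma\in G_F$ we have $(\sigma-1)x\in l^n(\sigma-1)N\subset l^nT$, so $\sigma x_n=x_n$. If $l\neq p$, then $x_n$ is also separable over $F$, and $x_0\in l^nA(F)$. As $n$ is arbitrary, $y$ maps to zero in $A(F)\otimes\Z_l$. The kernel of $\delta$ is the image of $W^{G_F}$, so it is zero.
\end{proof}

By a \emph{retraction} we mean an $R$-linear map $W\to V$ which is the identity on $V$. If $\sigma\in G_F$ and $\sigma-1$ is invertible on $V$, then
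$$\rho_\sigma=\bigl((\sigma-1)|_V\bigr)^{-1}\circ(\sigma-1)$$
is a retraction.

\begin{lemma}\label{red}
Let $v$ be a prime, and let $T'\subset V'$ be the $l$-adic Tate module of $A_v$ and its span. There is an $R$-linear map $\theta_v\colon W\to V'$ with $\theta_v(T)=T'$ which induces the reduction map
$$A(F)\otimes\Z_l=N/T\longrightarrow V'/T'=A_v(\bar\kappa_v)_l.$$
Suppose that $v\in X_l$, identify $V'$ with $V$ by $\theta_v$, and let $\sigma$ be a Frobenius at the point $\bar v$ used to define $\theta_v$. Then $\sigma^n-1$ is invertible on $V$ and $\rho_{\sigma^n}=\theta_v$, for all $n\ge1$.
\end{lemma}

\begin{proof}
The space $V'$ consists of the sequences $(z_n)$ in $A_v(\bar\kappa_v)_l$ with $lz_{n+1}=z_n$. Send $x\in N_0$ to the sequence of the $l$-components of the reductions of the $x_n$ at $\bar v$. The image lies in the lattice defined by $z_0\in A_v(\kappa_v)$, so the map extends to $N$ and to $W$. This gives $\theta_v$.

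Let $v\in X_l$. Then $\sigma^n$ has finitely many fixed points on $V'/T'$, so $\sigma^n-1$ is invertible on $V$. The retraction $\theta_v$ commutes with $\sigma$, and $(\sigma^n-1)W\subset V$. Hence $\sigma^n-1=\theta_v\circ(\sigma^n-1)=(\sigma^n-1)\circ\theta_v$.
\end{proof}

Kummer theory requires two properties:
\begin{itemize}
\item[$(K_1)$] $V$ is a semisimple $G_F$-module and $\End_{G_F}(V)=\varepsilon R$;
\item[$(K_2)$] $\delta$ is injective on $\varepsilon M$.
\end{itemize}
For $l\ne p$ the first is the theorem of Faltings, Zarhin and Mori (see \cite[Ch.~VI]{FW} and \cite[Ch.~XII]{MB}), and the second is Lemma \ref{fixed}.

For $l=p$, suppose first that $F$ is a global function field, so that $X$ is a smooth curve over a finite field. All isocrystals below are on $X$ and carry a Frobenius structure for the $p$-th power map. They form $\Q_p$-linear abelian categories, with unit object $\one$. We use the following known results.
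\begin{itemize}
\item[$(I_1)$] The contravariant Dieudonn\'e functor $\DD$, from $p$-divisible groups over $X$ up to isogeny to convergent isocrystals, is exact and fully faithful \cite{BM}. So is the forgetful functor from overconvergent to convergent isocrystals \cite{Ke1}.
\item[$(I_2)$] A convergent isocrystal with constant Newton polygon has a filtration by increasing slopes. Those of slope zero are equivalent to continuous $\Q_p$-representations of $\pi_1(X)$ (Katz, Crew; see \cite[\S\S3--4]{Ke2}).
\item[$(I_3)$] If a $p$-divisible group $\cG$ over $X$ has potentially semistable reduction at the places outside $X$, then $\DD(\cG)$ is overconvergent \cite{Tr}. Semistability means, as in \cite[\S2]{dJ}, that over the local field there are $p$-divisible subgroups $\cG^\mu\subset\cG^f\subset\cG$ such that $\cG^f$ and $\cG/\cG^\mu$ extend over the valuation ring, and the map between these extensions has a multiplicative $p$-divisible kernel and an \'etale $p$-divisible cokernel.
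\item[$(I_4)$] The overconvergent isocrystal $\cD=\DD(\cA[p^\infty])$ is semisimple, and $\End(\cD)=R^{\mathrm{op}}$ (\cite[Theorems 1.1 and 1.2]{Pa}, building on \cite{dJ}).
\item[$(I_5)$] Let $\cE$ be overconvergent, with constant Newton polygon and slopes $\ge0$. Every convergent subobject of the slope zero part of $\cE$ is the slope zero part of an overconvergent subobject of $\cE$. This is a case of the theorem on $\dagger$-hulls in \cite[Theorem 4.1.3]{DA}.
\end{itemize}

In the next proposition, the semisimplicity of $V$ is in \cite{DA}, and the argument for $(K_2)$ follows the strategy of \cite{Am}. We give a proof of the precise form we need.

\begin{proposition}\label{padic}
If $F$ is a global function field, then $(K_1)$ and $(K_2)$ hold for $l=p$.
\end{proposition}

\begin{proof}
The isocrystals $\cE$ in $(I_5)$ are stable under extensions. They are stable under subquotients too, by semicontinuity of Newton polygons. Let $\omega(\cE)$ be the dual of the representation attached to the slope zero part of $\cE$. The functor $\omega$ is contravariant and exact. The slope zero part of $\DD(\cG)$ is $\DD(\cG^{\text{\'et}})$, so $\omega(\DD(\cG))$ is the rational Tate module of $\cG(\bar F)$. In particular $\omega(\cD)=V$. In these terms $(I_5)$ says:
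\begin{equation}\tag{$*$}
\text{every subrepresentation of $\omega(\cE)$ is $\omega(\cE/\cE')$ for an overconvergent $\cE'\subset\cE$.}
\end{equation}

\step1 By $(*)$ and $(I_4)$, every subrepresentation of $V^n$ is the image of an idempotent matrix over $R$. Hence $V$ is semisimple. Apply this to the graph in $V^2$ of an element $\alpha\in\End_{G_F}(V)$. The graph is then stable under the diagonal action of $\End_R(V)$, so $\alpha$ commutes with $\End_R(V)$. By the double commutant theorem $\alpha\in\varepsilon R$. This proves $(K_1)$.

\step2 The Kummer classes of $x\in A(F)\otimes\Z_p$ in the groups $H^1_{\mathrm{fl}}(X,\cA[p^n])$ define an extension
$$0\to\cA[p^\infty]\to\cG_x\to\Q_p/\Z_p\to0.$$
Applying $\DD$ gives an $R$-linear map $\eta\colon M\to\Ext^1(\cD,\one)$, with extensions taken among convergent isocrystals. This map is injective. Indeed, if $\eta(x)=0$, then $(I_1)$ gives a homomorphism $\Q_p/\Z_p\to\cG_x$ lifting multiplication by some $p^k$. All the flat Kummer classes of $p^kx$ then vanish. So $p^kx$ is divisible by every power of $p$ in $A(F)\otimes\Z_p$, and is zero.

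\step3 Every extension $\eta(x)$ is overconvergent. By $(I_1)$ the overconvergent extensions form a $\Q_p$-subspace of $\Ext^1(\cD,\one)$, so we may take $x\in A(F)$. Then $\cG_x$ is the $p$-divisible group of the $1$-motive $[\Z\to\cA]$ defined by $x$. We check the hypothesis of $(I_3)$.

After a finite separable extension, $A$ has split semistable reduction at each place outside $X$. Let $K$ be the completion at such a place. Rigid uniformization gives $A=J/Y$ over $K$. Here $J$ is an extension of an abelian scheme $B$ by a split torus $S$ over the valuation ring, and $Y\subset J(K)$ is a lattice. Lift $x$ to $J(K)$. The $1$-motives $[\Z\to A]$ and $[Y\oplus\Z\to J]$ have the same $p$-divisible group over $K$ \cite[\S4.2]{Ra}. Take $\cG^\mu=S[p^\infty]$ and $\cG^f=J[p^\infty]$. The quotient $\cG_x/\cG^\mu$ belongs to $[Y\oplus\Z\to B]$, which extends over the valuation ring because $B$ is proper. The kernel and cokernel in $(I_3)$ are $S[p^\infty]$ and $(Y\oplus\Z)\otimes\Q_p/\Z_p$, as required.

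\step4 Let $x\in\varepsilon M$ with $\delta(x)=0$, and let $0\to\one\to\cE\to\cD\to0$ represent $\eta(x)$. Applying $\omega$ gives an extension of $\Q_p$ by $V$ whose class is $\pm\delta(x)=0$. By Step 3 and $(*)$, there is an overconvergent $\cE'\subset\cE$ such that $\omega(\cE/\cE')$ is a complement of $V$ in $\omega(\cE)$.

This complement maps onto $\omega(\one)$, so $\one\cap\cE'=0$ and $\cE'$ embeds in $\cD$. Moreover
$$\omega(\cD/\cE')=V\cap\omega(\cE/\cE')=0.$$
Let $\cD_\varepsilon$ be the summand of $\cD$ cut out by $\varepsilon$. A nonzero quotient of $\cD_\varepsilon$ is cut out by a nonzero idempotent of $\varepsilon R$, so it is not killed by $\omega$. Hence the map $\cD_\varepsilon\to\cD/\cE'$ is zero, and the extension splits over $\cD_\varepsilon$. This means that $\eta(\varepsilon x)=0$. By Step 2, $x=\varepsilon x=0$.
\end{proof}

We return to an arbitrary $F$ and $l$. For $\tau\in H$, the map $\tau-1\colon W\to V$ vanishes on $V$. We obtain a continuous homomorphism
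$$\Phi\colon H\longrightarrow\Hom_R(M,V),\qquad\Phi(\tau)=\tau-1,$$
which satisfies $\Phi(\sigma\tau\sigma^{-1})=\sigma\circ\Phi(\tau)$ for $\sigma\in G_F$.

\begin{theorem}\label{kummer}
For every prime number $l$, the image of $\Phi$ is open.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Assume $(K_1)$ and $(K_2)$. We follow \cite{Ri}. Let $\mathfrak g$ be the Lie algebra of the $l$-adic Lie group $G_F/H$. It acts faithfully and semisimply on $V$, and $V^{\mathfrak g}=0$ by Lemma \ref{red}. So $H^1(\mathfrak g,V)=0$ by \cite[Theorem 10]{HS}. By \cite[V.2.4.10]{La} its subspace $H^1(G_F/H,V)$ is zero as well.

The image of $\Phi$ is a $\Z_l$-module, so it suffices to show that it spans $\Hom_R(M,V)$. Suppose not. Since $\Hom_R(M,V)$ embeds in a power of $V$, there is a nonzero $G_F$-linear map from it to $V$ which kills $\Phi(H)$. The evaluation map
$$\varepsilon M\longrightarrow\Hom_{G_F}(\Hom_R(M,V),V)$$
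is bijective: with $R$ in place of $M$ this is $(K_1)$, and $M$ is a summand of a free $R$-module. Hence some nonzero $x\in\varepsilon M$ satisfies $\Phi(\tau)x=0$ for all $\tau\in H$. Then $\delta(x)$ is inflated from $G_F/H$, and so is zero. This contradicts $(K_2)$.

\step2 It remains to treat $l=p$ when $F$ has transcendence degree $d\ge2$ over $\F_p$. We specialize to a global field. Fix a prime number $l'\ne p$, and let $\Gamma$ be the image of $G_F$ in $GL(W_{l'})$. The Frattini subgroup of $\Gamma$ is open \cite[\S10.6]{Se2}, so it defines a finite Galois extension of $F$. Choose a separating transcendence basis $t_1,\dots,t_d$ of $F$, and apply Hilbert's irreducibility theorem over $\F_p(t_1)$. We obtain a point $z\in X$ whose residue field $F_0$ is global and whose decomposition group $G_z$ maps onto the Frattini quotient of $\Gamma$. Hence $G_z$ maps onto $\Gamma$. Let $A_0$ be the fibre of $\cA$ at $z$.

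We have
$$\End_{F_0}(A_0)\otimes\Q_{l'}\subset\End_{G_z}(V_{l'})=\End_{G_F}(V_{l'})=\cO\otimes\Q_{l'},$$
so $A_0$ and $A$ have the same endomorphism algebra. The specialization map from $W_{l'}$ to the corresponding space for $A_0$ is bijective on the Tate modules. Its kernel is therefore fixed pointwise by $G_z$, hence by $G_F$, and is zero by Lemma \ref{fixed}. Thus $A(F)\otimes\Q$ embeds in $A_0(F_0)\otimes\Q$.

Now take $l=p$. Specialization identifies $V$ with $V_p(A_0)$. By semisimplicity of $R$, the restriction map
$$\Hom_R(A_0(F_0)\otimes\Q_p,V)\longrightarrow\Hom_R(M,V)$$
is onto. Since $G_z$ maps onto $G_{F_0}$, restriction sends the image of $\Phi$ for $A_0$ into the image of $\Phi$ for $A$. The former is open by Step 1 and Proposition \ref{padic}, so the latter is open.
\end{proof}

\section{Main results}

The next theorem eliminates the Galois action from the problem.

\begin{theorem}\label{crit}
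For a subgroup $\Lambda\subset A(F)$ and a point $P\in A(F)$, the following are equivalent:
\begin{enumerate}
\item $r_v(P)\in r_v(\Lambda)$ for every closed point $v$ of $X$;
\item $P\in\Lambda^{\loc}$;
\item $\varphi(\tP)\in\varphi(\tL)$ for every prime number $l$ and every $\varphi\in\Hom_R(W,V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (3), and fix $v$ and $l$. In Lemma \ref{red} the $R$-module $V'$ is a quotient of $V$, so it embeds in $V$. Hence $\theta_v(\tP)\in\theta_v(\tL)$, and the $l$-component of $r_v(P)$ lies in $r_v(\Lambda)$. This holds for all $l$, which gives (1).

Now suppose that (3) fails for some $l$ and $\varphi$. We show that (2) fails.

\step1 The $\Z_l$-module $\varphi(\tL)$ is finitely generated. So there is a linear form $u$ on $V$ such that $f=u\circ\varphi$ satisfies
\begin{equation}\tag{$**$}
f(\tL)\subset\Z_l,\qquad f(\tP)\notin\Z_l .
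\end{equation}
Let $\sigma_0$ be a Frobenius at some prime in $X_l$, and put $\rho_0=\rho_{\sigma_0}$. Replace $\varphi$ by $\varphi+l^k\rho_0$ with $k$ large. This preserves $(**)$ and makes $\varphi|_V$ invertible. Then $\rho=(\varphi|_V)^{-1}\circ\varphi$ is a retraction. Replacing $u$ by $f|_V$, we have $f=u\circ\rho$ and $u(T)\subset\Z_l$.

\step2 There is a $\gamma\in G_F$ with $\rho_\gamma=\rho$. To see this, let $\sigma=\sigma_0^{m!}$. As $m$ grows, $(\sigma-1)|_V$ tends to zero, and so does
$$(\sigma-1)\circ(\rho-\rho_0)\in\Hom_R(M,V).$$
By Theorem \ref{kummer}, for large $m$ this element is $\Phi(\tau)$ for some $\tau\in H$. By Lemma \ref{red}, $\sigma-1$ is invertible on $V$ and $\sigma-1=(\sigma-1)\circ\rho_0$ on $W$. The element $\gamma=\tau\sigma$ agrees with $\sigma$ on $V$, and on $W$ we have
$$\gamma-1=\Phi(\tau)+(\sigma-1)=(\sigma-1)\circ\rho.$$
Hence $\rho_\gamma=\rho$.

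\step3 Consider the $\sigma'\in G_F$ such that $\sigma'-1$ is invertible on $V$ and $u\circ\rho_{\sigma'}-f$ maps $N$ into $\Z_l$. They form an open set containing $\gamma$. By the Chebotarev density theorem for schemes of finite type over $\Z$ \cite[Theorem 7]{Se1}, every prime $v$ in some subset of $X_l$ of positive density has a Frobenius in this open set. For such $v$, the form $u\circ\theta_v$ satisfies $(**)$, by Lemma \ref{red}. So the character of $A_v(\bar\kappa_v)_l=V/T$ induced by $u$ kills the $l$-part of $r_v(\Lambda)$, but not the $l$-component of $r_v(P)$. Therefore $r_v(P)\notin r_v(\Lambda)$.
\end{proof}

The use of the trace in the next lemma comes from \cite{We} and \cite{BK}. We denote by $\tr$ the trace of the regular representation of $\cO$ or of $R$. The form $\tr(\alpha\beta)$ is nondegenerate on $R$, and on $\varepsilon R$.

\begin{lemma}\label{trace}
Suppose that $V$ has a submodule isomorphic to $\varepsilon R$. If $P\in\Lambda^{\loc}$, then $\varepsilon\tP\in\varepsilon\tL$.
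\end{lemma}

\begin{proof}
Otherwise there is a linear form $f$ on $\varepsilon W$ with $f(\varepsilon\tL)\subset\Z_l$ and $f(\varepsilon\tP)\notin\Z_l$. Define $\psi\colon W\to\varepsilon R$ by
$$\tr(\alpha\psi(w))=f(\alpha w)\qquad\text{for all }\alpha\in\varepsilon R.$$
Then $\psi$ is $R$-linear and $\tr\psi(w)=f(\varepsilon w)$. Hence $\psi(\tP)\notin\psi(\tL)$. Composing $\psi$ with an embedding of $\varepsilon R$ in $V$ contradicts Theorem \ref{crit}.
\end{proof}

\begin{lemma}\label{num}
If $(C_l)$ holds for one prime number $l$, then $(C)$ holds. If $(C)$ holds, then $(C_l)$ holds for all $l\ne p$.
\end{lemma}

\begin{proof}
We have $R\cong\prod_i\mathrm{Mat}_{e_i}(D_i\otimes\Q_l)$ and $V\cong\bigoplus_iV_l(A_i)^{e_i}$. A module over a simple algebra contains a copy of the algebra exactly when its dimension is at least that of the algebra. Let $Z_i$ be the centre of $D_i$. Then $(C_l)$ says that
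$$e_i\dim_{\Q_l}(D_i\otimes\Q_l)_\lambda\le\dim_{\Q_l}V_l(A_i)_\lambda$$
for all $i$ and all primes $\lambda$ of $Z_i$ over $l$. Summing over $\lambda$ gives $(C)$, since $\dim V_l(A_i)\le2\dim A_i$.

If $l\ne p$, the elements of $Z_i$ have rational traces on $V_l(A_i)$, so this space is free over $Z_i\otimes\Q_l$. Each of the displayed inequalities is then the inequality in $(C)$ multiplied by $[Z_{i,\lambda}:\Q_l]/[Z_i:\Q]$.
\end{proof}

\begin{theorem}\label{suff}
Assume $(C)$, and let $\Lambda$ be any subgroup of $A(F)$. If $p=0$, or if $p>0$ and $(C_p)$ holds, then $\Lambda^{\loc}=\Lambda$. In the remaining case $\Lambda^{\loc}/\Lambda$ is a finite $p$-group.
\end{theorem}

\begin{proof}
Let $P\in\Lambda^{\loc}$. If $(C_l)$ holds, then $\varepsilon=1$, and Lemma \ref{trace} shows that $P$ vanishes in $(A(F)/\Lambda)\otimes\Z_l$. By Lemma \ref{num} this applies to every $l\ne p$. It applies to $l=p$ under $(C_p)$. Since $A(F)/\Lambda$ is finitely generated, the theorem follows.
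\end{proof}

For the converse we adapt the trace zero construction of Jossen and Perucca \cite{JP}.

\begin{theorem}\label{nec}
Suppose that $Q\in A(F)$ satisfies $\cO Q\cong\cO$.
\begin{enumerate}
\item If $p>0$ and $(C_p)$ fails, then for every $k$ there is a $\Lambda$ such that $\Lambda^{\loc}/\Lambda$ has an element of order $p^k$.
\item If $(C)$ fails, then $\Lambda^{\loc}/\Lambda$ is infinite for some $\Lambda$.
\end{enumerate}
Such a point $Q$ exists after a finite extension of $F$.
\end{theorem}

\begin{proof}
Let $\Delta\ne0$ be the discriminant of the trace form on $\cO$. Put
$$\Lambda_0=\{\alpha Q:\ \alpha\in\cO,\ \tr\alpha=0\},\qquad P=\Delta Q.$$
The point $P$ has infinite order modulo $\Lambda_0$.

Suppose that $(C_l)$ fails, and let $v$ be any prime. We claim that the $l$-component of $r_v(P)$ lies in $r_v(\Lambda_0)$. Every vector of $V$ has a nonzero annihilator in $R$, and so does every vector of its quotient $V'$. Hence $\alpha\,\theta_v(\widetilde Q)=0$ for some $\alpha\in\cO\otimes\Z_l$ not divisible by $l$. The dual lattice of $\cO\otimes\Z_l$ contains an element $\beta_0$ with $\tr(\beta_0\alpha)=1$. The element $\beta=\tr(1)\Delta\beta_0$ lies in $\cO\otimes\Z_l$, and $\tr(\Delta-\beta\alpha)=0$. Thus $P-\beta\alpha Q\in\Lambda_0\otimes\Z_l$, while $\beta\alpha Q$ reduces to zero in $A_v(\kappa_v)_l$. This proves the claim.

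For (1), take $\Lambda=\Lambda_0+\Z p^kP$. The components of $r_v(P)$ at $l\ne p$ are multiples of $r_v(p^kP)$, and the claim covers $l=p$. So $P\in\Lambda^{\loc}$, and $P$ has order $p^k$ modulo $\Lambda$. In (2), every $(C_l)$ fails by Lemma \ref{num}, so $P\in\Lambda_0^{\loc}$.

For the last assertion, extend $F$ so that all endomorphisms of $A_{\bar F}$ are defined over it. As $F$ is not algebraic over a finite field, each $A_i(\bar F)$ has infinite rank \cite[Theorem 10.1]{FrJ}. Choose in it $e_i$ points independent over $D_i$. Together they give a point of $\prod A_i^{e_i}$, and we take for $Q$ its image under an isogeny to $A$.
\end{proof}

\section{Corollaries of Theorem \ref{crit}}

We begin with the extension of \cite[Theorem 2.9]{BGK}, for abelian varieties, to all characteristics.

\begin{corollary}\label{module}
If $\Lambda$ is an $\cO$-submodule of $A(F)$, then $\Lambda^{\loc}/\Lambda$ is finite.
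\end{corollary}

\begin{proof}
Take $l\ne p$. Then $V$ is a faithful $R$-module, so it contains every simple $R$-module. If $P\notin\Lambda\otimes\Q_l$ in $M$, some $R$-linear map $M/(\Lambda\otimes\Q_l)\to V$ is nonzero at $P$. By Theorem \ref{crit}, $P\notin\Lambda^{\loc}$.
\end{proof}

\begin{theorem}\label{indep}
Let $P_1,\dots,P_r\in A(F)$ be linearly independent over $\cO$, and let $\Lambda=\sum\Z P_j$. If $p=0$, or if $A$ has positive $p$-rank, then $\Lambda^{\loc}=\Lambda$. Otherwise $\Lambda^{\loc}/\Lambda$ is the group of all elements of $p$-power order in $A(F)/\Lambda$.
\end{theorem}

\begin{proof}
For every $l$, the submodule $V\oplus\bigoplus_jR\tP_j$ is a direct summand of $W$, and each $R\tP_j$ is free. So there is a retraction $\rho$ which kills all the $\tP_j$. For each $j$ and each $w\in V$ there is also a map $\varphi_{j,w}\in\Hom_R(W,V)$ which sends $\tP_j$ to $w$, and kills $V$ and the other $\tP_k$. Note that $\tL=T\oplus\bigoplus_j\Z_l\tP_j$.

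Let $P\in\Lambda^{\loc}$. By Corollary \ref{module} applied to $\cO\Lambda$, we have $P=\sum\alpha_jP_j$ in $A(F)\otimes\Q$, with $\alpha_j\in\cO\otimes\Q$. Write $\tP=t+\sum\alpha_j\tP_j$ with $t\in V$. Theorem \ref{crit}, applied to $\rho$ and to the $\varphi_{j,w}$, gives
$$t\in T,\qquad \alpha_jw\in\Z_lw\quad\text{for all }w\in V.$$
So $\alpha_j$ acts on $V$ as a scalar. Taking one $l\ne p$, for which $R$ acts faithfully, we find that $\alpha_j\in\Q$. It follows that $\alpha_j\in\Z_l$, and so $\tP\in\tL$, for every $l$ with $V\ne0$.

This proves the first assertion. If $A$ has $p$-rank zero, it shows that $P$ has $p$-power order modulo $\Lambda$. Conversely, in that case the groups $A_v(\kappa_v)$ have order prime to $p$, so $p^aP\in\Lambda$ implies $P\in\Lambda^{\loc}$.
\end{proof}

\begin{theorem}\label{comm}
Let $\cO$ be commutative, and let $\Lambda\subset A(F)$ be any subgroup. A point $P\in A(F)$ lies in $\Lambda^{\loc}$ if and only if $P\in\Lambda+nA(F^{\perf})$ for all $n\ge1$.
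\end{theorem}

\begin{proof}
Suppose that $P\in\Lambda+nQ$, with $Q\in A(F^{\perf})$ and $n=\#A_v(\kappa_v)$. The reduction of $Q$ is fixed by Frobenius, so it is killed by $n$. Hence $r_v(P)\in r_v(\Lambda)$.

Conversely, let $P\in\Lambda^{\loc}$ and fix $l$. The ring $\varepsilon R$ is a product of fields acting faithfully on $V$, so Lemma \ref{trace} applies. It gives $\lambda\in\tL$ such that $y=\tP-\lambda$ is killed by $\varepsilon$. For $\sigma\in G_F$, the vector $(\sigma-1)y$ lies in $V$ and is killed by $\varepsilon$, so it is zero. Choose $x\in N_0$ with $x-y\in l^kN$. Then $P\in x_0+\Lambda+l^kA(F)$, and $x_0=l^kx_k\in l^kA(F^{\perf})$ by Lemma \ref{fixed}. So the class of $P$ in $A(F^{\perf})/\Lambda$ is divisible by every prime power, and hence by every $n$.
\end{proof}

\begin{corollary}\label{examples}
Let $p>0$.
\begin{enumerate}
\item Let $B/F$ be an abelian variety with $\End_F(B)=\Z$ and $p$-rank $s$. If $e\le s$, then $\Lambda^{\loc}=\Lambda$ for all $\Lambda\subset B^e(F)$. This is false if $s<e\le\operatorname{rank}B(F)$.
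\item Let $E/F$ be an elliptic curve. If $j(E)\notin\bar\F_p$, then $\Lambda^{\loc}=\Lambda$ for all $\Lambda\subset E(F)$. If $j(E)\in\bar\F_p$, this is false over some finite extension of $F$. If $E$ is supersingular, then $\Lambda^{\loc}/\Lambda$ is even infinite for some $\Lambda$ over a finite extension.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorems \ref{suff} and \ref{nec}. For $B^e$, condition $(C_p)$ reads $e\le s$, and it implies $(C)$. If $j(E)\notin\bar\F_p$, then $E$ is ordinary and $\cO=\Z$. If $j(E)\in\bar\F_p$, then over a finite extension $\cO$ has rank $2$ or $4$, whereas $\dim V_p(E)\le1$. So $(C_p)$ fails. In the supersingular case the rank is $4$, and $(C)$ fails too.
\end{proof}

\section{Detection by primes of bounded norm}

In this section either $F$ is a number field and $\cO=\Z$, or $F$ is a global function field with constant field $\F_q$ and $A$ is an elliptic curve with $j(A)\notin\F_q$. Put $G'=G_F$ in the first case, and $G'=G_{F\bar\F_q}$ in the second. The letter $c$ denotes constants, not always the same, which depend only on $A$, $F$, $X$ and the height function. We need the following facts.
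\begin{itemize}
\item Over a number field, $A[l]$ is absolutely irreducible for almost all $l$ \cite[Corollary 5.4.5]{Za}. By a theorem of Serre (see \cite{Wi}), for each open subgroup of $G_F$ there is an $a\geq1$ such that its image in $GL(T)$ contains the $a$-th powers of all homotheties, for every $l$.
\item Over a function field, the image of $G'$ is open in $SL(T)$ for $l\ne p$, and is all of $SL(T)$ for almost all $l$. For $l=p$ it is open in $GL(T)=\Z_p^\times$ \cite{Ig1,Ig2}.
\end{itemize}

\begin{proposition}\label{char}
Assume GRH if $p=0$. Every character $\chi$ of $A(F)$ of prime power order $l^k>1$ vanishes on $\ker r_v$ for some prime $v$ with $Nv\le l^{ck}$. If $p=0$ and GRH is not assumed, this holds with $\log Nv\le l^{ck}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} There is an integer $b\ge1$, divisible by $\#A(F)_{\mathrm{tor}}$, such that
$$\Phi(H\cap G')\supset b\Hom(A(F),T)\qquad\text{for all }l.$$
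Indeed, for each $l$ the left side is open by Theorem \ref{kummer}. This is because commutators lie in $G'$, and $\Phi(\sigma\tau\sigma^{-1}\tau^{-1})=(\sigma-1)\circ\Phi(\tau)$, where we take for $\sigma$ a Frobenius.

For almost all $l$, the $G'$-module $A[l]$ is absolutely irreducible, and the image of $G'$ in $GL(T)$ contains a homothety $\not\equiv1\pmod l$. Then $A(F)/lA(F)$ embeds in $H^1(G',A[l])$, and $H^1(G'/(H\cap G'),A[l])=0$. If $\Phi(H\cap G')$ did not map onto $\Hom(A(F),A[l])$, its image would be killed by evaluation at a nonzero element of $A(F)/lA(F)$. The Kummer class of that element would be inflated from $G'/(H\cap G')$, a contradiction. Nakayama's lemma finishes this step.

\step2 Let $G_1\subset G_F$ be the open subgroup fixing all points $Q$ with $bQ\in A(F)$. Then $(\sigma-1)N\subset bT$ for $\sigma\in G_1$. We claim that there is an integer $a\ge1$ with the following property. For all $l$, all $m\ge\ord_l(a)+2$ and every nonzero linear form $u$ on $V$, some $\sigma\in G_1$ satisfies
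$$u\circ\sigma=(1+l^m)u\quad\text{on }V.$$
If $p>0$, we may also require that $\sigma$ act on $\bar\F_q$ as the $q^d$-th power map, where $d$ is any given positive multiple of $a$.

For $p=0$ take the homothety $1+l^m$, by Serre's theorem. For $p>0$, there is an integer $a_0$ such that for every $l$ the image of $G_1\cap G'$ contains all elements $\equiv1\pmod{a_0}$ of $SL(T)$, or of $\Z_p^\times$ if $l=p$. Let $\sigma_0\in G_F$ induce the $q$-th power map on $\bar\F_q$. Choose a multiple $a$ of $a_0$ such that $\sigma_0^a$ lies in $G_1$ and fixes the $a_0$-torsion points. Take a basis of the dual of $T$ whose first vector is proportional to $u$. The coset $\sigma_0^d(G_1\cap G')$ contains an element with matrix $\operatorname{diag}(1+l^m,\,q^d/(1+l^m))$, or $1+l^m$ if $l=p$. This proves the claim.

\step3 Regard $\chi$ as a map $N\to l^{-k}\Z_l/\Z_l$, and lift it to a linear form $f\colon N\to l^{-k}\Z_l$. Put $u=f|_V$, so that $u(T)\subset\Z_l$. Every form $T\to b\Z_l$ extends to a form $N\to\Z_l$. Adding such a form to $f$ if necessary, we may assume that $u(T)\supset b\Z_l$.

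Let $m=k+\ord_l(ab^2)+2$, and take $\sigma$ as in Step 2. The form $l^mf-u\circ(\sigma-1)$ vanishes on $V$ and maps $N$ into $u(bT)$. By Step 1 it equals $u\circ\Phi(\tau)$ for some $\tau\in H\cap G'$. So $\gamma=\tau\sigma$ satisfies
$$u\circ(\gamma-1)=l^mf.$$

Let $L$ be the field generated over $F$ by the points $Q$ with $l^mQ\in A(F)$. Suppose that a Frobenius $\sigma_v$ at a prime $v\in X_l$ agrees with $\gamma$ on $L$. Then $(\sigma_v-\gamma)N\subset l^mT$. If $r_v(P)=0$, then $t=\theta_v(\tP)$ lies in $T$, and $(\sigma_v-1)(\tP-t)=0$ by Lemma \ref{red}. Hence $(\gamma-1)(\tP-t)\in l^mT$, so $f(\tP-t)\in\Z_l$ and $\chi(P)=0$. It remains to find such a $v$ of small norm.

\step4 The field $L$ is generated by a bounded number of division points, so $[L:F]\le l^{cm}\le l^{ck}$.

Let $p=0$. Adjoining roots of unity, we may assume that all primes outside $X_l$ ramify in $L$, with the same form of degree bound. Only primes over $l$ and a fixed finite set ramify, so the discriminant satisfies $\log|d_L|\le l^{ck}$ \cite[\S1]{Se3}. Every conjugacy class is the Frobenius class of an unramified prime with $Nv\le c(\log|d_L|)^2$ under GRH \cite{LO}, and with $Nv\le 2|d_L|^c$ unconditionally \cite{LMO}. This gives both assertions.

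Let $p>0$. The points generating $L$ have bounded height. So $L$ is generated over its constants by a bounded number of functions of degree at most $c[L:F]$. It is therefore the function field of a projective curve of degree at most $c[L:F]$, and has genus at most $l^{ck}$. The separable closure of $F$ in $L$ has the same genus. By the effective Chebotarev theorem \cite[Proposition 6.4.8]{FJ}, an element which acts on the constants as the $q^d$-th power map is a Frobenius at a place of $X$ of degree $d$, provided that $q^d\ge l^{ck}$. The field $L$ does not depend on $d$, so in Step 2 we may take for $d$ the least multiple of $a$ with this property.
\end{proof}

\begin{theorem}\label{eff}
Assume GRH if $p=0$. Let $P,P_1,\dots,P_r\in A(F)$ have height at most $h$, where $h\ge3$, and suppose that $P\notin\Lambda=\sum\Z P_j$. Then $r_v(P)\notin r_v(\Lambda)$ for some $v$ with $Nv\le h^c$. If $P$ has infinite order modulo $\Lambda$, one can take $Nv\le(\log h)^c$. For $p=0$ without GRH, these bounds hold for $\log Nv$.
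\end{theorem}

\begin{proof}
In a fixed basis of $A(F)$ modulo torsion, the given points have coordinates $O(\sqrt h)$. So all minors of their coordinate matrix are bounded by $h^c$. In particular the torsion subgroup of $A(F)/\Lambda$ has order at most $h^c$. If $P$ lies in this subgroup, some character of prime power order at most $h^c$ kills $\Lambda$ but not $P$.

If $P$ has infinite order modulo $\Lambda$, choose a nonzero minor of maximal size, and a prime number $l\le c\log h$ which does not divide it. Then $P\notin\Lambda+lA(F)$, so some character of order $l$ kills $\Lambda$ but not $P$. In both cases we apply Proposition \ref{char}.
\end{proof}

To see that the bounds have the right form, let $Q\in A(F)$ have infinite order. For $P=Q$ and $\Lambda=\Z lQ$ we have $h\asymp l^2$. A prime $v$ which detects $P\notin\Lambda$ must satisfy $l\mid\#A_v(\kappa_v)$, so $Nv\gg h^{1/(2\dim A)}$. For $\Lambda=0$ and $P=nQ$, with $n=\prod_{Nv\le y}\#A_v(\kappa_v)$, we have $\log h\ll y$, and no prime of norm at most $y$ detects $P\notin\Lambda$.

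\begin{thebibliography}{LMO}

\bibitem[Am]{Am} E. Ambrosi, \emph{Perfect points of abelian varieties}, Compos. Math. 159 (2023), 2261--2278.

\bibitem[Ba]{Ba} G. Banaszak, \emph{On a Hasse principle for Mordell--Weil groups}, C. R. Math. Acad. Sci. Paris 347 (2009), 709--714.

\bibitem[BGK]{BGK} G. Banaszak, W. Gajda, P. Kraso\'n, \emph{Detecting linear dependence by reduction maps}, J. Number Theory 115 (2005), 322--342. Theorem numbers refer to the arXiv version of July 2004.

\bibitem[BK]{BK} G. Banaszak, P. Kraso\'n, \emph{On arithmetic in Mordell--Weil groups}, Acta Arith. 150 (2011), 315--337.

\bibitem[BM]{BM} P. Berthelot, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 173--247.

\bibitem[DA]{DA} M. D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023), 619--656.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333.

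\bibitem[FW]{FW} G. Faltings, G. W\"ustholz et al., \emph{Rational points}, Vieweg, 1984.

\bibitem[FrJ]{FrJ} G. Frey, M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. 28 (1974), 112--128.

\bibitem[FJ]{FJ} M. Fried, M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[HS]{HS} G. Hochschild, J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem[Ig1]{Ig1} J. Igusa, \emph{Fibre systems of Jacobian varieties III}, Amer. J. Math. 81 (1959), 453--476.

\bibitem[Ig2]{Ig2} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan 20 (1968), 96--106.

\bibitem[Jo]{Jo} P. Jossen, \emph{Detecting linear dependence on an abelian variety via reduction maps}, Comment. Math. Helv. 88 (2013), 323--352.

\bibitem[JP]{JP} P. Jossen, A. Perucca, \emph{A counterexample to the local-global principle of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris 348 (2010), 9--10.

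\bibitem[Ke1]{Ke1} K. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.

\bibitem[Ke2]{Ke2} K. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237 (2022), 353--394.

\bibitem[LMO]{LMO} J. Lagarias, H. Montgomery, A. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\bibitem[LO]{LO} J. Lagarias, A. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem[La]{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Pa]{Pa} A. P\'al, \emph{The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$}, Doc. Math. 27 (2022), 1509--1579.

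\bibitem[Pe]{Pe} A. Perucca, \emph{On the problem of detecting linear dependence for products of abelian varieties and tori}, Acta Arith. 142 (2010), 119--128.

\bibitem[Ra]{Ra} M. Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994), 295--319.

\bibitem[Ri]{Ri} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\bibitem[Rz]{Rz} P. Rzonsowski, \emph{Linear relations and arithmetic on abelian schemes}, Funct. Approx. Comment. Math. 52 (2015), no. 1.

\bibitem[Sa]{Sa} M. Sadek, \emph{On dependence of rational points on elliptic curves}, C. R. Math. Acad. Sci. Soc. R. Can. 38 (2016).

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Zeta and $L$ functions}, Arithmetical algebraic geometry, Harper and Row, 1965, 82--92.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Se3]{Se3} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

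\bibitem[Tr]{Tr} F. Trihan, \emph{A note on semistable Barsotti--Tate groups}, J. Math. Sci. Univ. Tokyo 15 (2008), 411--425.

\bibitem[Ts]{Ts} N. Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. 231 (2023), 39--109.

\bibitem[We]{We} T. Weston, \emph{Kummer theory of abelian varieties and reductions of Mordell--Weil groups}, Acta Arith. 110 (2003), 77--88.

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. 553 (2002), 1--16.

\bibitem[Za]{Za} Yu. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985), 309--321.

\end{thebibliography}

\end{document}
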